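\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{deft}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{On the loss of magnetic insulation in a smooth-bore diode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to Hull's cutoff law, a strong enough magnetic field parallel to the electrodes of a vacuum diode suppresses the current. We prove that this law fails for the two-dimensional Vlasov--Poisson system, even with flat electrodes, constant voltage and uniform emission. For every voltage, every bounded, compactly supported emission law that decreases with energy, and every sufficiently large magnetic field $B$, we construct an exact travelling wave carrying a permanent anode current of at least $cB^{-4}$ per period. The current is pumped by a trapped vortex of cold electrons, which is never consumed. In contrast, above the cutoff, one-dimensional solutions transmit only a finite charge over all time.
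\end{abstract}

\section{Introduction}

\subsection{Magnetic insulation in vacuum diodes}

Magnetrons and pulsed-power transmission lines hold a high voltage across a gap whose cathode emits electrons. A magnetic field parallel to the electrodes bends the electrons back before they reach the anode. This is called \textbf{magnetic insulation}. The simplest such device is the planar \emph{smooth-bore} diode, whose electrodes are flat and have no cavities. In dimensionless form, the distribution $F(t,x,v)$ of the electrons, with $x\in(0,1)\times\R$ and $v\in\R^2$, solves
\begin{equation}\label{VP}
\left\{
\begin{array}{l}
\partial_tF+v\cdot\nabla_xF+(\nabla\phi+Bv^\perp)\cdot\nabla_vF=0,\\[2pt]
\Delta\phi=\int F\,dv,\qquad \phi|_{x_1=0}=0,\quad \phi|_{x_1=1}=V,\\[2pt]
F=g(|v|^2/2)\quad\text{for }x_1=0,\ v_1>0,\\[2pt]
F=0\quad\text{for }x_1=1,\ v_1<0.
\end{array}\right.
\end{equation}
Here $v^\perp=(-v_2,v_1)$, $V>0$ is the voltage and $B>0$ is the magnetic field. The cathode is $x_1=0$ and the anode is $x_1=1$. Throughout the paper the emission law satisfies, for some $E_0=v_0^2/2>0$,
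\begin{equation}\label{hypg}
g\text{ is bounded and nonincreasing},\quad g>0\text{ on }[0,E_0),\quad g=0\text{ on }[E_0,\infty).
\end{equation}
We take $g$ right-continuous. A truncated Maxwellian is the main example.

If $\phi$ depends on $x_1$ only, then $v_2-Bx_1$ and $|v|^2/2-\phi$ are conserved along trajectories. An emitted electron can then reach the anode only if $(B-v_0)_+^2\le v_0^2+2V$. Thus no current flows when
\[
B>B_H:=v_0+\sqrt{v_0^2+2V}.
\]
This is the planar form of the cutoff law found by Hull in 1921 \cite{Hull}.

Real smooth-bore diodes do conduct beyond the cutoff, and their cathodes are bombarded by returning electrons \cite{JM,OB}. This \textbf{anomalous current} is an old problem of vacuum electronics. Proposed causes include instabilities of the electron layer \cite{BLL} and the presence of ions \cite{LLCH}. There are also simulations with secondary emission \cite{AFT}. The underlying mathematical question is the following.

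\begin{quote}
\emph{Can the electrons' own electrostatic field, with no other effect, sustain a permanent current across an arbitrarily strong magnetic field?}
\end{quote}

An instability does not answer this question, since it may only rearrange the layer. There is also an obstruction. An electron crossing the gap must lose an amount of order $B$ of the momentum $v_2-Bx_1$, while flat conductors exert no electric force along $x_2$. The momentum must therefore be handed to other electrons and carried by them to the cathode, indefinitely.

\subsection{Aims and main results}

We show that the answer is yes. The mechanism is as follows. A bunch of electrons placed in the gap acts as a vortex for the $E\times B$ drift. Its outer drift lines pass within a Larmor radius of both electrodes, so they pick up electrons at the cathode and deliver them to the anode. The vortex recoils. It also perturbs the many electrons that fall straight back on the cathode, and because $g$ is nonincreasing, these exert a force of the opposite sign. For a suitable wave speed the two forces cancel.

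Let us describe earlier work. Magnetic insulation was analysed by Ben Abdallah, Degond and M\'ehats \cite{BDM}, and more recently in \cite{SSTW}. These papers treat stationary one-dimensional problems, where conservation of momentum applies to each particle. Poupaud \cite{Pou} constructed stationary solutions of Vlasov boundary value problems in several dimensions. Existence alone says nothing about the current, since the solution obtained may be the insulated one. Long-lived electron vortices have been observed in crossed-field gas discharges, and Kervalishvili \cite{Ker} discusses their influence on collisional transport. To our knowledge, no solution of \eqref{VP} with a permanent current beyond the cutoff has been constructed before.

We look for solutions that are steady in a frame moving with velocity $ue_2$ and are $L$-periodic in $x_2$. Set
\[
Q=(0,1)\times\R/L\Z,\qquad w=v-ue_2,\qquad \psi=\phi-Bux_1,\qquad W=V-Bu.
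\]
In the moving frame, $\psi=0$ on the cathode, $\psi=W$ on the anode, and the Vlasov equation becomes
\begin{equation}\label{vla}
w\cdot\nabla_xf+(\nabla\psi+Bw^\perp)\cdot\nabla_wf=0.
\end{equation}

\begin{deft}
A travelling wave consists of a speed $u$, a potential $\psi\in C^1(\overline Q)\cap H^2(Q)$ with the above boundary values, and a distribution $f+f_c$ with the following properties.
\begin{itemize}
\item The function $f\ge0$ is a bounded, compactly supported weak solution of \eqref{vla} with the inflow data of \eqref{VP}.
\item The measure $f_c=\rho_c(x)\delta(w-U(x))$ solves \eqref{vla} in the sense of distributions. Its density $\rho_c\ge0$ is bounded and supported on a compact patch in $Q$, on which $U$ is $C^1$.
\item $\Delta\psi=\int f\,dw+\rho_c$.
\end{itemize}
Its current $J$ is the charge absorbed by one period of the anode per unit time.
\end{deft}

A travelling wave gives an exact time-periodic solution of \eqref{VP}. Our results are collected in the following theorem, of which the second part is the main one.

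\begin{thm}\label{main}
Let $V>0$ and let $g$ satisfy \eqref{hypg}.
\begin{enumerate}
\item (Insulation in one dimension) Let $B>B_H$. Let $F$ be a solution of \eqref{VP} independent of $x_2$, with $0\le F\le g(0)$, whose velocity support is bounded on bounded time intervals. Then
\[
\int_0^\infty\!\!\int_{v_1>0}F|_{x_1=1}\,v_1\,dv\,dt<\infty .
\]
\item (Loss of insulation in two dimensions) There are $B_0,c,C>0$, depending only on $V$ and $g$, with the following property. For every $B\ge B_0$ and every period $L\in[\log B,\sqrt B]$, there is a travelling wave with $0\le f\le g(0)$, $V<Bu<V+2E_0$, and
\[
cB^{-4}\le J\le CLB^{-2}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
No smallness or largeness is assumed on $V$ or $g$. The vortex $f_c$ is a nearly circular patch of radius $O(B^{-1/2})$, with charge of order $B$ and density close to the Brillouin value $B^2/2$. It touches neither electrode, so the whole current comes from the cathode. We do not claim that the wave is stable, or that it forms from an empty gap.
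\end{rem}

The proof uses several classical ideas: Brillouin's rigidly rotating beam \cite{Bri}, Gardner's rearrangement principle \cite{Gar}, guiding-centre coordinates \cite{Nor}, and Hartree's energy condition in the frame of the wave \cite{Col}.

\subsection{Plan of the paper}

Section \ref{s:1d} proves the first part of the theorem. Section \ref{s:frame} contains preliminaries on the Poisson and Vlasov equations. In Section \ref{s:core} we construct the vortex, held in place by an auxiliary uniform force. Section \ref{s:emit} estimates the current and the force due to the emitted electrons. In Section \ref{s:fix}, a fixed point argument makes the solution self-consistent and removes the auxiliary force.

\section{On insulation in one dimension}\label{s:1d}

\begin{proof}[Proof of Theorem \ref{main}, part 1]
We use an energy--Casimir functional. The density and the flux $j=\int Fv_1\,dv$ are bounded on bounded time intervals. Hence the field is Lipschitz, and $F$ is constant along characteristics. For $0\le s\le g(0)$ set
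\[
\Lambda(K,s)=\int_0^s\big(K-g^{-1}(r)\big)dr,\qquad g^{-1}(r)=\sup\{E:g(E)>r\}.
\]
Then $\Lambda(K,\cdot)$ is minimal at $s=g(K)$, and $\Lambda(K,s)\ge(K-E_0)s$. Since $F$ is bounded, the functional
\[
\mathcal E(t)=\iint\Big(\Lambda\big(\tfrac{|v|^2}2,F\big)-Vx_1F\Big)dx_1dv+\frac12\int_0^1(\partial_1\phi-V)^2dx_1
\]
is bounded below.

The quantity $\partial_t\partial_1\phi+j$ does not depend on $x_1$, and $\partial_1\phi-V$ has mean zero. So the last term of $\mathcal E$ has derivative $-\int j(\partial_1\phi-V)\,dx_1$. This cancels the interior contribution of the first term, and only boundary fluxes remain. At the cathode the incoming value of $F$ minimizes $\Lambda$, so the symmetry $v_1\mapsto-v_1$ shows that the net influx is nonpositive. Therefore
\[
\mathcal E(t)+\int_0^t\!\!\int_{v_1>0}\Big(\frac{|v|^2}2-E_0-V\Big)F|_{x_1=1}\,v_1\,dv\,ds\le\mathcal E(0).
\]
An emitted electron reaches the anode with $v_2\ge B-v_0$. For such an electron the bracket is at least $(B-v_0)^2/2-E_0-V>0$. For the electrons present initially the bracket is at least $-E_0-V$, and their total charge is finite. The result follows.
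\end{proof}

\section{The problem in the frame of the wave}\label{s:frame}

From now on $B$ is large and $\log B\le L\le\sqrt B$. The constants $c,C>0$, the implied constants in $O(\cdot)$ and the lower bounds imposed on $B$ depend only on $V$ and $g$. We use $W\in[-2E_0,0]$ as a parameter and set
\[
u=\frac{V-W}B,\qquad K(w)=\frac{|w+ue_2|^2}2,\qquad H(x,w)=\frac{|w|^2}2-\psi(x).
\]
Thus $K$ is the kinetic energy in the laboratory, and $H$ is conserved by the characteristics of \eqref{vla}. Emitted electrons satisfy
\[
H\le H_*:=\frac12\Big(v_0+\frac{V+2E_0}B\Big)^2=E_0+O(B^{-1}),\qquad H_*<2E_0.
\]
All our potentials are subharmonic with nonpositive boundary values. Hence $\psi\le0$, and $H\le H_*$ implies $|w|\le2v_0$. We put $\rho_{\max}=4\pi v_0^2g(0)$.

\subsection{The Poisson equation}

Let $G\rho$ be the solution of $\Delta\chi=\rho$ in $Q$ that vanishes on both walls. The kernel of $G$ is
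\begin{equation}\label{green}
G(x,x')=-\frac1{4\pi}\sum_{j\in\Z}\log\left(1+\frac{2\sin\pi x_1\sin\pi x_1'}{\cosh\pi(x_2-x_2'+jL)-\cos\pi(x_1-x_1')}\right).
\end{equation}
The maximum principle and local elliptic estimates give, uniformly in $L$,
\begin{equation}\label{ell}
0\le\rho\le\rho_{\max}\quad\Longrightarrow\quad\|G\rho\|_{C^{1,1/2}(\overline Q)}\le C.
\end{equation}
Set $\mu(x_2)=e^{-\pi\operatorname{dist}(x_2,L\Z)}$ and $R=[\frac18,\frac78]\times[-1,1]$.

\begin{lem}\label{l:green}
There are absolute constants $c_0,C>0$ and $\delta\in(0,\frac18)$ such that the following holds for large $L$. Let $\rho_c\ge0$ have mass $q$ and support in $[\frac15,\frac45]\times[-\frac12,\frac12]$, and let $\Psi=G\rho_c$. Then:
\begin{itemize}
\item[(a)] $\Psi\le-c_0q\mu(x_2)\sin\pi x_1$ in $Q$;
\item[(b)] $|\nabla^k\Psi|\le Cq\mu$ in $\overline Q\setminus R$, for $0\le k\le3$;
\item[(c)] $\partial_1\Psi\le-c_0q\mu$ for $x_1\le\delta$, and $\partial_1\Psi\ge c_0q\mu$ for $x_1\ge1-\delta$;
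\item[(d)] for some $y_1$, we have $\partial_1\partial_2\Psi\ge c_0q$ on $\{x_1\le\delta,\ |x_2-y_1|\le2\delta\}$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), keep only the nearest translate in \eqref{green}. Its denominator is at most $C/\mu(x_2)$. Outside a rectangle slightly smaller than $R$, the $j$-th denominator is at least $ce^{\pi|x_2-x_2'+jL|}$, so $|\Psi|\le Cq\mu$. There $\Psi$ is harmonic and extends across the walls by odd reflection. Interior estimates give (b).

By (a), the inequalities in (c) hold on the walls. By (b), they persist nearby with a smaller constant. Finally, $\partial_1\Psi(0,0)\le-c_0q$, while $\partial_1\Psi(0,Y)\ge-c_0q/2$ for a large absolute constant $Y$. So $\partial_1\partial_2\Psi(0,y_1)\ge c_0q/(2Y)$ for some $y_1\in[0,Y]$. The bound on third derivatives gives (d), after decreasing $c_0$ and $\delta$.
\end{proof}

We fix the charge of the vortex once and for all:
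\begin{equation}\label{defq}
q=NB,\qquad\text{where}\quad \tfrac12c_0e^{-2\pi}N=2v_0+1.
\end{equation}

\subsection{The Vlasov equation}

Let $\Gamma_+$ be the outgoing part of $\partial Q\times\R^2$, let $\Gamma_0=\{x_1=0,\ w_1>0\}$, and let $d\sigma=|w_1|\,dx_2\,dw$. For $\psi\in C^1(\overline Q)$, we denote by $\mathcal F(\psi,W)$ the set of functions $f$ for which there is a function $\gamma$ on $\Gamma_+$ with the following properties. Both $f$ and $\gamma$ take values in $[0,g(0)]$ and vanish where $H>H_*$, and
\begin{equation}\label{weak}
\iint f\,\big(w\cdot\nabla_x\vartheta+(\nabla\psi+Bw^\perp)\cdot\nabla_w\vartheta\big)\,dx\,dw
=\int_{\Gamma_+}\gamma\vartheta\,d\sigma-\int_{\Gamma_0}g(K)\vartheta\,d\sigma
\end{equation}
for all $\vartheta\in C^1(\overline Q\times\R^2)$.

This set is convex. If $\psi_j\to\psi$ in $C^1$, $W_j\to W$, and $f_j\in\mathcal F(\psi_j,W_j)$ converges weakly-$*$ to $f$, then $f\in\mathcal F(\psi,W)$. Indeed, the traces have a weakly-$*$ convergent subsequence, and the inflow data converge in $L^1$.

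The two quantities we need are the current and the force along the electrodes:
\[
J=\iint fw_1\,dx\,dw,\qquad I=\iint f\,\partial_2\psi\,dx\,dw.
\]
Taking $\vartheta=x_1$ in \eqref{weak} shows that $J$ is the flux through the anode.

When $\psi$ is smooth near $\{\psi\ge-H_*\}$, we use the classical theory of transport by a smooth divergence-free field \cite{Bar} on the compact set $\{H\le H_*\}$. It gives the following facts.
\begin{itemize}
\item For $\sigma$-almost every incoming point, the characteristic leaves the domain transversally in finite time. Almost every outgoing point is reached in this way.
\item The flow preserves the flux measure through transversal hypersurfaces. In particular the exit map preserves $\sigma$.
\item The set $\mathcal F(\psi,W)$ is nonempty. For each of its elements, $\gamma$ is the inflow datum transported by the exit map.
\end{itemize}

\section{The cold vortex}\label{s:core}

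Define $a$ by $q=\pi a^2B^2/2$, so that $a$ is of order $B^{-1/2}$. Set $x_h=(h,0)$.

\begin{prop}\label{p:core}
Let $h\in[\frac14,\frac34]$. Let $\chi=G\rho$, where $0\le\rho\le\rho_{\max}$ and $\rho=0$ on $\{|x-x_h|<\frac1{10}\}$. For large $B$ there are $b\in\R^2$ and a measure $f_c=\rho_c\,\delta(w-U)$ of mass $q$ with the following properties, where $\Psi=G\rho_c$.
\begin{enumerate}
\item The support of $\rho_c$ is a patch contained in $\{|x-x_h|\le2a\}$. On it, $U$ is $C^1$ and $\rho_c=\frac12B^2(1+O(B^{-1}))$.
\item $f_c$ solves \eqref{vla} with $\nabla\psi$ replaced by $\nabla(\Psi+\chi)+b$, and
\begin{equation}\label{bal}
\int\rho_c\big(\nabla(\Psi+\chi)+b\big)dx=0.
\end{equation}
\item $b_1=q\big(\frac14\cot\pi h+o(1)\big)$, uniformly as $B\to\infty$.
\item For fixed $B$ and $L$, the pair $(b,\Psi)\in\R^2\times C^1(\overline Q)$ depends continuously on $(h,\chi)\in\R\times C^1(\overline Q)$.
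\end{enumerate}
\end{prop}

\subsection{Lagrangian formulation}

Identify $\R^2$ with $\mathbb C$, so that $w^\perp=iw$. Let $D$ be the unit disc, with variable $\zeta=re^{i\theta}$. We spread the charge $q$ uniformly over the labels $\zeta\in D$ and look for trajectories
\begin{equation}\label{traj}
x(t)=x_h+aX(e^{iBt/2}\zeta),\qquad X(\zeta)=\zeta+\xi(\zeta),
\end{equation}
with $\xi$ small in the real Hilbert space $H^3=H^3(D;\mathbb C)$, which embeds in $C^1(\overline D)$.

Write $G(x,x')=\frac1{2\pi}\log|x-x'|+G^r(x,x')$. The kernel $G^r$ is smooth near $(x_h,x_h)$, uniformly in $h$ and $L$. Set
\[
\mathcal N[X](\zeta)=\frac1{2\pi}\int_D\frac{X(\zeta)-X(\zeta')}{|X(\zeta)-X(\zeta')|^2}d\zeta',\qquad
\psi^r(x)=\chi(x)+\frac q\pi\int_DG^r\big(x,x_h+aX(\zeta')\big)d\zeta'.
\]
Let $T=\partial_\theta-i$. Along \eqref{traj} we have $\ddot x-iB\dot x=\frac{aB^2}4(T^2X+X)$, and $\nabla(\Psi+\chi)=\frac{aB^2}2\mathcal N[X]+\nabla\psi^r$. Newton's law therefore reads
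\begin{equation}\label{newton}
T^2X+X-2\mathcal N[X]=\frac4{aB^2}\big(\nabla\psi^r(x_h+aX)+b\big).
\end{equation}
Since $T\zeta=0$ and $\mathcal N[\mathrm{id}]=\zeta/2$, the left side vanishes at $X=\mathrm{id}$. This is Brillouin's rotating disc.

\begin{lem}\label{l:N}
The map $\xi\mapsto\mathcal N[\mathrm{id}+\xi]$ is smooth from a neighbourhood of $0$ in $H^3$ to $H^3$. Its derivative at $0$ is $\frac12-\Pi$, where $\Pi\xi=\nabla\Delta^{-1}\operatorname{div}(\xi\one_D)|_D$ and $\Delta^{-1}$ is the logarithmic potential in the plane.
\end{lem}

\begin{proof}
Extend $\xi$, by a bounded linear operator, to a function in $H^3(\mathbb C)$ supported in $2D$. For small $\xi$, the map $X$ is a $C^1$ diffeomorphism of $\mathbb C$. Define $\varrho$ by $\varrho(X)\det DX=\one_D$, and let $\mathcal Ck=\frac1{\pi z}*k$ be the Cauchy transform. Then $\overline{\mathcal N[X]}$ is the restriction to $D$ of $\Phi=\frac12(\mathcal C\varrho)\circ X$.

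Since $\partial_{\bar z}\mathcal C\varrho=\varrho$, the chain rule gives $X_\zeta\Phi_{\bar\zeta}-X_{\bar\zeta}\Phi_\zeta=\frac12\one_D$. Moreover $\Phi$ is holomorphic outside $2D$ and vanishes at infinity. Hence $\Phi=\mathcal Ck$ with $k=\Phi_{\bar\zeta}$, and
\begin{equation}\label{belt}
k+\xi_\zeta k-\xi_{\bar\zeta}\,\partial_\zeta\mathcal Ck=\tfrac12\one_D.
\end{equation}
The Beurling transform $\partial_\zeta\mathcal C$ is an isometry of $L^2$, so \eqref{belt} has only one solution in $L^2$.

Let $\mathcal P$ be the space of functions supported in $2\overline D$ that are $H^2$ on each side of $\partial D$. For $k\in\mathcal P$, the function $\mathcal Ck=4\partial_\zeta\Delta^{-1}k$ is $H^3$ on $D$ and on $2D\setminus\overline D$, with norms bounded by $C\|k\|_{\mathcal P}$. This is the usual transmission estimate. To check it, subtract an $H^2(\mathbb C)$ function so that $k$ is supported in $\overline D$, and solve $\Delta z=k$ in $D$ with $z\in H^4\cap H^1_0$. Then $\Delta^{-1}k-z\one_D$ is a single layer potential with density in $H^{5/2}(\partial D)$, and Fourier series show that it is $H^4$ on both sides.

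As $H^2$ is an algebra, the left side of \eqref{belt} defines an operator on $\mathcal P$ which is affine in $\xi$ and equals $\mathrm{Id}+O(\|\xi\|_{H^3})$. Smoothness follows from the Neumann series. Finally, $\mathcal N[X]=(\nabla\Delta^{-1}\varrho)\circ X$. At $\xi=0$ the field in $D$ is $\zeta/2$, and the variation of $\varrho$ is $-\operatorname{div}(\xi\one_D)$. This gives the derivative.
\end{proof}

\subsection{The linearized operator}

The linearization of the left side of \eqref{newton} is $\mathcal L=T^2+2\Pi$, with domain $\{\xi\in H^3:T^2\xi\in H^3\}$.

\begin{lem}\label{l:L}
The kernel of $\mathcal L$ consists of the sums of a constant and an azimuthal field $\beta(r)i\zeta$ with $\beta$ real. There is a bounded projection $P$ of $H^3$ onto this kernel which commutes with $\mathcal L$, and $\mathcal L$ has a bounded inverse on $(1-P)H^3$.
\end{lem}

\begin{proof}
Use the Hodge decomposition of vector fields on $D$ into
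\[
\mathcal H_0=\{\nabla^\perp z:z|_{\partial D}=0\},\quad
\mathcal H_{1/2}=\{\nabla z:\Delta z=0\},\quad
\mathcal H_1=\{\nabla z:z|_{\partial D}=0\}.
\]
The associated projections are bounded on $H^3$. We claim that $\Pi=p$ on $\mathcal H_p$. For $p=0$ and $p=1$, extend $z$ by zero. If $z=r^m\cos(m\theta-\theta_0)$, then $\Delta^{-1}\operatorname{div}(\one_D\nabla z)$ equals $\frac12r^{\pm m}\cos(m\theta-\theta_0)$ inside and outside $D$ respectively. This proves the case $p=\frac12$.

The operator $T$ generates the rotations $\xi\mapsto e^{-it}\xi(e^{it}\cdot)$. These are isometries of $H^3$ and preserve each $\mathcal H_p$. So $\mathcal H_p$ splits orthogonally into angular modes $m=0,1,2,\dots$, on which $T^2=-m^2$ and $\mathcal L=2p-m^2$. This integer vanishes only for $(p,m)=(0,0)$, which gives the azimuthal fields, and for $(p,m)=(\frac12,1)$, which gives the constants. In all other cases its modulus is at least $c(1+m^2)$.
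\end{proof}

\begin{proof}[Proof of Proposition \ref{p:core}]
Let $\mathcal Q(\xi)=\mathcal N[X]-\frac12\zeta-(\frac12-\Pi)\xi$ and $\mathcal R(\xi)=\frac4{aB^2}\nabla\psi^r(x_h+aX)$. We first solve
\begin{equation}\label{contr}
\xi=\mathcal L^{-1}(1-P)\big(2\mathcal Q(\xi)+\mathcal R(\xi)\big).
\end{equation}
By Lemma \ref{l:N}, $\mathcal Q$ and its derivative vanish at $0$. The function $\chi$ is bounded and harmonic near $x_h$, so its derivatives of any fixed order are bounded there. Each occurrence of $X$ in $\nabla\psi^r(x_h+aX)$ carries a factor $a$, and $1-P$ annihilates constants. Hence $(1-P)\mathcal R$ has norm and Lipschitz constant at most $C(q+1)/B^2\le C/B$ on the unit ball of $H^3$.

The contraction principle now gives a solution of \eqref{contr} with $\|\xi\|_{H^3}\le C/B$, depending continuously on $(h,\chi)$. It lies in the domain of $\mathcal L$, so $\partial_\theta X$ and $\partial_\theta^2X$ belong to $H^3$.

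By Lemma \ref{l:L}, equation \eqref{newton} holds for some constant $b$, up to an error $\beta(r)i\zeta$. Take the scalar product with $\partial_\theta X$ and integrate over $|\zeta|=r$. The term $T^2X+X=\partial_\theta^2X-2i\partial_\theta X$ contributes zero. So do the forces, because they are gradients of $C^1$ functions evaluated along a closed curve. Thus
\[
\beta(r)\int_0^{2\pi}i\zeta\cdot\partial_\theta X\,d\theta=0.
\]
The integral equals $2\pi r^2(1+O(B^{-1}))$, so $\beta=0$.

Let $f_c$ be the image of $\frac q\pi d\zeta$ under $\zeta\mapsto(x_h+aX,\frac{aB}2\partial_\theta X)$. The curves \eqref{traj} are characteristics, and $d\zeta$ is invariant under rotation. Hence $f_c$ is a stationary solution. Statement 1 follows from $\|\xi\|_{C^1}\le C/B$.

Integrating Newton's law over $D$ gives \eqref{bal}. Since $\int_D\mathcal N[X]=0$ by antisymmetry, $-b$ is the mean of $\nabla\psi^r(x_h+aX)$. Therefore $b_1=-q\,\partial_{x_1}G^r(x_h,x_h)+O(aq+1)$. Formula \eqref{green} gives $\partial_{x_1}G^r(x_h,x_h)=-\frac14\cot\pi h+O(e^{-\pi L})$, which proves statement 3.

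Finally, for fixed $B$ the density $\rho_c$ is uniformly bounded and depends weakly-$*$ continuously on $(h,X)$. Statement 4 follows because $G:L^\infty(Q)\to C^1(\overline Q)$ is compact.
\end{proof}

\section{On the motion of the emitted electrons}\label{s:emit}

In this section the potential is given. We call it \emph{admissible} if
\[
\psi=Wx_1+\Psi+\chi,
\]
where $W\in[-2E_0,0]$, $\Psi$ is as in Lemma \ref{l:green} with $\rho_c$ bounded and $q=NB$, and $\chi=G\rho$ with $\rho\in C_c^\infty(Q)$ and $0\le\rho\le\rho_{\max}$. By Lemma \ref{l:green}(a), for large $B$,
\begin{equation}\label{excl}
\psi\le-cB<-H_*\quad\text{on }R.
\end{equation}
Thus every $f\in\mathcal F(\psi,W)$ vanishes for $x\in R$, and $\psi$ is smooth near $\{\psi\ge-H_*\}$.

\begin{prop}\label{p:emit}
Fix $\eta\in(0,E_0/16]$, depending only on $g$. For large $B$, every admissible $\psi$ and every $f\in\mathcal F(\psi,W)$ satisfy:
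\begin{enumerate}
\item $|I+BJ|\le CL/B$;
\item $uI+(V+E_0)J\ge cB^{-4}$;
\item if $W=-2E_0$, then $J=0$ and $I>0$;
\item if $W=0$ and $\chi\ge-E_0+8\eta$ in $Q$, then $J\ge c/B$ and $I<0$.
\end{enumerate}
\end{prop}

For a point of $\Gamma_0$ with $K<E_0$, let $[w_2]$ be the change of $w_2$ between entry and exit, and let $K^+$ be the value of $K$ at exit. Let $\mathcal A$ be the set of such points whose trajectory ends on the anode. Taking $\vartheta=x_1$ and $\vartheta=w_2-Bx_1$ in \eqref{weak} gives
\begin{equation}\label{mom}
J=\int_{\mathcal A}g(K)\,d\sigma,\qquad I+BJ=\int_{\Gamma_0}g(K)[w_2]\,d\sigma.
\end{equation}
Conservation of $H$ gives $K^+-K=u[w_2]+W\one_{\mathcal A}$. Consequently
\begin{equation}\label{ener}
uI+VJ=\int_{\Gamma_0}g(K)(K^+-K)\,d\sigma.
\end{equation}

\subsection{Electrons that return at once}

\begin{lem}\label{l:hop}
An electron emitted with velocity $w^0$ such that $w_1^0\ge CB^{-1/2}$ returns to the cathode before time $2\pi/B$, and $|[w_2]|\le C/B$.
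\end{lem}

\begin{proof}
Up to time $2\pi/B$, and as long as it stays in $Q$, the electron is within $C/B$ of its starting point. There $|\nabla\Psi|+|\nabla^2\Psi|\le CB$, and $\partial_2\Psi$ vanishes on the wall. Using \eqref{ell} as well, we get
\[
\partial_2\psi(x(t))=O(1),\qquad\partial_1\psi(x(t))=\partial_1\psi(x(0))+O(1).
\]
Hence $w_2=w_2^0+Bx_1+O(B^{-1})$ and $\ddot x_1+B^2x_1=BA+O(1)$, where $A=B^{-1}\partial_1\psi(x(0))-w_2^0$ is bounded. It follows that
\[
Bx_1(t)=A(1-\cos Bt)+w_1^0\sin Bt+O(B^{-1}).
\]
At $Bt=2\pi-c'w_1^0$, with $c'>0$ small, the right side is at most $-c(w_1^0)^2+C/B$. This is negative under our assumption, so the electron has already returned. The formula for $w_2$ gives the bound on $[w_2]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:emit}, statement 1]
The emitted points have $\sigma$-measure $O(L)$. Those with $w_1^0<CB^{-1/2}$ have $\sigma$-measure $O(L/B)$ and satisfy $|[w_2]|\le4v_0$. Apply \eqref{mom} and Lemma \ref{l:hop}.
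\end{proof}

\subsection{A rearrangement inequality at the cathode}

\begin{proof}[Proof of Proposition \ref{p:emit}, statements 2 and 3]
For $0<E\le E_0$, let $\Gamma^E=\Gamma_0\cap\{K<E\}$. The exit map, followed by $w_1\mapsto-w_1$, sends $\Gamma^E\setminus\mathcal A$ injectively into $\Gamma_0$ and preserves $\sigma$. Split its image into the parts inside and outside $\Gamma^E$. Since $K-E<0$ on $\Gamma^E$, we obtain
\[
\int_{\Gamma^E\setminus\mathcal A}(K^+-E)\,d\sigma\ge\int_{\Gamma^E}(K-E)\,d\sigma+\mathcal G(E),
\qquad\mathcal G(E):=\int_{\Gamma^E\setminus\mathcal A}(K^+-E)_+\,d\sigma.
\]
On $\mathcal A$ we use only $K^+-E\ge-E_0$. Thus
\[
\int_{\Gamma^E}(K^+-K)\,d\sigma\ge\mathcal G(E)-E_0\,\sigma(\Gamma^E\cap\mathcal A).
\]
By \eqref{hypg}, $g(K)=\int\one_{K<E}\,d\nu(E)$ for a finite positive measure $\nu$ on $(0,E_0]$. Integrating against $\nu$ and using \eqref{ener} gives
\begin{equation}\label{pass}
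uI+(V+E_0)J\ge\int\mathcal G(E)\,d\nu(E).
\end{equation}

To bound $\mathcal G$ from below, consider electrons emitted with $|x_2-y_1|\le\delta$ and $w_1^0\ge v_0/4$, where $y_1$ comes from Lemma \ref{l:green}(d). They return before time $2\pi/B$. Since $|\ddot x_1|\le CB$, the integral of $x_1$ over their flight is at least $cB^{-2}$. Both $\partial_2\Psi$ and $\partial_2\chi$ vanish on the cathode. So Lemma \ref{l:green}(d) and \eqref{ell} give $\partial_2\psi\ge cBx_1-CB^{-1/2}$ during the flight. Therefore
\[
[w_2]=\int\partial_2\psi\,dt\ge cB^{-1}-CB^{-3/2}.
\]
As $u\ge V/B$, we get $K^+-K=u[w_2]\ge2c_1B^{-2}$ for some $c_1>0$.

Let $E\in(E_0/2,E_0]$. Among these electrons, those with $E-c_1B^{-2}<K<E$ form a set of $\sigma$-measure at least $cB^{-2}$, and they satisfy $K^+-E\ge c_1B^{-2}$. Hence $\mathcal G(E)\ge cB^{-4}$. Since $\nu((E_0/2,E_0])=g(E_0/2)>0$, statement 2 follows from \eqref{pass}.

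If $W=-2E_0$, then $H\ge2E_0>H_*$ on the anode. Thus $J=0$, and statement 2 gives $I>0$.
\end{proof}

\subsection{Electrons that cross the gap}

\begin{proof}[Proof of Proposition \ref{p:emit}, statement 4]
Here $W=0$, and all trajectories considered have $H\le H_*$. The guiding centre $Z=x+w^\perp/B$ satisfies
\begin{equation}\label{gc}
|Z-x|\le\frac{2v_0}B,\qquad\dot Z=\frac1B\big(\nabla\psi(x)\big)^\perp,\qquad\text{in particular}\quad\dot Z_2=\frac{\partial_1\psi(x)}B.
\end{equation}
Moreover $dx\,dw=dZ\,dw$.

\medskip\noindent\emph{Step 1: two channels.}
By Lemma \ref{l:green}(a),(c) and \eqref{ell}, we can fix a constant $M$ such that, wherever $q\mu(x_2)\ge M/2$,
\begin{equation}\label{chan}
\begin{array}{ll}
\psi<-2E_0&\text{if }\delta\le x_1\le1-\delta,\\[2pt]
\partial_1\psi\le-\frac12c_0q\mu&\text{if }x_1\le\delta,\\[2pt]
\partial_1\psi\ge\frac12c_0q\mu&\text{if }x_1\ge1-\delta.
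\end{array}
\end{equation}
In this region an electron lies either in the \emph{cathode channel} $x_1<\delta$ or in the \emph{anode channel} $x_1>1-\delta$, and cannot pass from one to the other.

Since $q\mu(-L/2)\le NB^{1-\pi/2}\to0$, for large $B$ there is $y_*\in(-L/2,-3)$ with $q\mu(y_*)=M$. We claim that a trajectory starting in the anode channel with $Z_2=y_*$ hits the anode, and that $Z_2$ increases strictly until then.

Indeed, as long as $y_*\le Z_2\le0$, the trajectory stays in this channel and $\dot Z_2\ge c/B$. If it did not hit the anode before $Z_2$ reached $0$, it would cross the band $-2\le x_2\le-1$. This takes a time at least $1/(2v_0)$. In that band, \eqref{defq} and \eqref{chan} give $\dot w_1=\partial_1\psi-Bw_2\ge B$. For large $B$ this contradicts $|w|\le2v_0$.

The same argument applies backwards in time in the cathode channel. A trajectory that is in this channel with $Z_2=y_*$ has come from the cathode, with $Z_2>y_*$ at all earlier times.

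\medskip\noindent\emph{Step 2: a section of the cathode channel.}
Set
\[
\Sigma=\big\{Z_2=y_*,\ 0<Z_1<\delta,\ -E_0+3\eta\le\psi(Z)\le-E_0+4\eta,\ |w|^2\le2\eta\big\}.
\]
On $[0,\delta]$ the function $\psi(\cdot,y_*)$ decreases from $0$ to less than $-2E_0$, with bounded slope. So on $\Sigma$ the variable $Z_1$ fills an interval of length at least $c$, at distance at least $c$ from $0$. On $\Sigma$ we also have
\begin{equation}\label{HS}
H\le E_0-2\eta+C/B<H_*.
\end{equation}
Thus the points of $\Sigma$ lie in the cathode channel, and $\dot Z_2\le-c/B$ there. The flux measure $d\lambda=|\dot Z_2|\,dZ_1\,dw$ therefore satisfies $\lambda(\Sigma)\ge c_2/B$ for some $c_2>0$.

\medskip\noindent\emph{Step 3: from one channel to the other.}
Follow a trajectory forward from $\Sigma$. Let $\tau\in(0,\infty]$ be the first positive time at which $Z_2=y_*$ or $|\psi(Z(t))-\psi(Z(0))|=\eta$. Before $\tau$, and as long as the electron is in $Q$, we have $Z_2<y_*$ and
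\[
\psi(Z)\le-E_0+5\eta\le-E_0/2,\qquad\Psi(Z)=\psi(Z)-\chi(Z)\le-3\eta.
\]
By Lemma \ref{l:green}(b), the last inequality forces $q\mu(Z_2)\ge c$. So $Z_2$ cannot reach $-L/2$, and it stays in $[y_*-C,y_*]$.

Near this band $q\mu\le C$, so $\psi$ is bounded in $C^{1,1/2}$. Since $\psi$ vanishes on both walls and $\psi(Z)\le-E_0/2$, the electron stays at distance at least $c$ from them. In particular it is not absorbed before $\tau$. By \eqref{gc},
\begin{equation}\label{slow}
\Big|\frac d{dt}\psi(Z)\Big|=\frac1B\Big|\nabla\psi(Z)\cdot\big(\nabla\psi(x)-\nabla\psi(Z)\big)^\perp\Big|\le CB^{-3/2}\qquad(0<t<\tau).
\end{equation}

The arcs $\{0<t<\tau\}$ issued from distinct points of $\Sigma$ are disjoint, because none of them meets $\Sigma$ again. They lie in a subset of phase space of volume at most $C$. Liouville's theorem gives $\int_\Sigma\tau\,d\lambda\le C$. Hence $\tau\le C'B$ on a set $\Sigma'\subset\Sigma$ with $\lambda(\Sigma')\ge c_2/(2B)$.

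For trajectories issued from $\Sigma'$, \eqref{slow} shows that $\psi(Z)$ varies by $O(B^{-1/2})<\eta$ up to time $\tau$. Therefore $Z_2(\tau)=y_*$ and $\dot Z_2(\tau)\ge0$. By \eqref{gc} and \eqref{chan}, the electron is then in the anode channel.

\medskip\noindent\emph{Step 4: conclusion.}
By Step 1, every trajectory through $\Sigma'$ comes from the cathode, ends on the anode and meets $\Sigma$ exactly once. The entry points of these trajectories therefore have $\sigma$-measure $\lambda(\Sigma')$. At entry, $K=H+O(B^{-1})\le E_0-\eta$ by \eqref{HS}. Thus
\[
J\ge g(E_0-\eta)\frac{c_2}{2B}.
\]
Statement 1 and $L\le\sqrt B$ now give $I\le CB^{-1/2}-c<0$.
\end{proof}

\section{On the loss of insulation}\label{s:fix}

We now prove part 2 of Theorem \ref{main}. We use the Kakutani--Fan--Glicksberg theorem \cite{Gli}: a set-valued map from a nonempty compact convex subset of a Hausdorff locally convex space to itself, with closed graph and nonempty convex values, has a fixed point. Set
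\[
k=\sqrt{2\pi g(0)},\qquad\eta=\frac{E_0}{16\cosh(k/2)}.
\]
Fix $B$ large and $L\in[\log B,\sqrt B]$.

\subsection{A regularized fixed point}

Let $\mathcal K$ be the set of functions on $Q\times\{|w|\le2v_0\}$ with $0\le f\le g(0)$. It is convex, and it is compact and metrizable for the weak-$*$ topology. Write $\rho_f=\int f\,dw$, so that $\rho_f\le\rho_{\max}$. For large $n$, let $j_n\ge0$ be a mollifier supported in $\{|x|\le1/n\}$, and let $Q_n=\{2/n<x_1<1-2/n\}\setminus R$.

Given $(f,h,W)\in\mathcal K\times[\frac14,\frac34]\times[-2E_0,0]$, set
\[
\chi=G\big(j_n*(\one_{Q_n}\rho_f)\big).
\]
Proposition \ref{p:core} provides $\Psi$ and $b$, and the potential $\psi=Wx_1+\Psi+\chi$ is admissible. With $I=\iint f\,\partial_2\psi$, define
\[
\mathcal T_n(f,h,W)=\mathcal F(\psi,W)\times\{p_1(h+b_1-W)\}\times\{p_2(W+I)\},
\]
where $p_1$ and $p_2$ are the nearest-point projections of $\R$ onto $[\frac14,\frac34]$ and $[-2E_0,0]$.

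The potential $\psi\in C^1(\overline Q)$ and the numbers $b_1$ and $I$ depend continuously on $(f,h,W)$. By Section \ref{s:frame}, the map $\mathcal T_n$ has closed graph and nonempty convex values. It therefore has a fixed point.

The next lemma shows that the space charge of the emitted electrons cannot block the gap, however strong the emission.

\begin{lem}\label{l:screen}
For large $B$ and $n$, every fixed point satisfies $\chi\ge-E_0+8\eta$.
\end{lem}

\begin{proof}
At a fixed point, $f$ vanishes where $H>H_*$. Since $\psi\le\chi$, this gives $\rho_f\le k^2(H_*+\chi)_+$. The function $\chi$ is uniformly Lipschitz, so
\[
\Delta\chi\le k^2(H'+\chi)_+,\qquad H'=H_*+C/n.
\]
The function
\[
\underline\chi=H'\left(\frac{\cosh k(x_1-\frac12)}{\cosh(k/2)}-1\right)
\]
vanishes on the walls and solves $\Delta\underline\chi=k^2(H'+\underline\chi)>0$. At a negative minimum of $\chi-\underline\chi$ we would have $\Delta\chi\ge\Delta\underline\chi>k^2(H'+\chi)_+$, which is impossible. Hence $\chi\ge-H'(1-1/\cosh(k/2))$. The claim follows because $H'=E_0+O(B^{-1}+n^{-1})$.
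\end{proof}

\begin{lem}\label{l:fix}
For large $B$ and $n$, every fixed point satisfies
\begin{equation}\label{fixed}
b_1=W,\qquad I=0,\qquad cB^{-4}\le J\le CLB^{-2}.
\end{equation}
\end{lem}

\begin{proof}
By statement 3 of Proposition \ref{p:core}, we have $b_1-W>0$ if $h=\frac14$, and $b_1-W<0$ if $h=\frac34$. Neither case is compatible with $h=p_1(h+b_1-W)$. So $h$ is an interior point, and $b_1=W$.

By Proposition \ref{p:emit} and Lemma \ref{l:screen}, we have $I>0$ if $W=-2E_0$, and $I<0$ if $W=0$. In the same way, $W$ is an interior point and $I=0$. The bounds on $J$ then follow from statements 1 and 2 of Proposition \ref{p:emit}.
\end{proof}

\subsection{Removing the regularization and the auxiliary force}

Let $(f_n,h_n,W_n)$ be fixed points. Along a subsequence they converge to some $(f,h,W)$. By \eqref{excl}, each $f_n$ vanishes for $x\in R$. Hence $j_n*(\one_{Q_n}\rho_{f_n})\rightharpoonup\rho_f$ weakly-$*$, and $\chi_n\to\chi:=G\rho_f$ in $C^1(\overline Q)$.

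Let $f_c$, $\Psi$ and $b$ be given by Proposition \ref{p:core} for $(h,\chi)$, and set $\psi=Wx_1+\Psi+\chi$. Then $\psi_n\to\psi$ in $C^1(\overline Q)$. Consequently $f\in\mathcal F(\psi,W)$, the relations \eqref{fixed} hold in the limit, and
\[
\Delta\psi=\rho_f+\rho_c.
\]

Since $b_1=W$, the vortex is stationary in the force field $\nabla\psi+b_2e_2$. It remains to prove that $b_2=0$. We use the fact that the total electric force along two flat conductors vanishes, as in the proof of \cite[Lemma 5.1]{HK}. Indeed, $\psi\in H^2(Q)$ is constant on each wall and periodic in $x_2$, so
\[
\int_Q(\rho_f+\rho_c)\,\partial_2\psi\,dx=\int_Q\Delta\psi\,\partial_2\psi\,dx=-\frac12\int_Q\partial_2|\nabla\psi|^2dx=0.
\]
As $I=0$, we get $\int\rho_c\,\partial_2\psi\,dx=0$. Then \eqref{bal} gives $qb_2=0$. Thus $(u,\psi,f+f_c)$ is a travelling wave, and its current satisfies the required bounds.

Finally we check that $W$ is not an endpoint of $[-2E_0,0]$. Since $J>0$, the anode is accessible, so $W\ge-H_*>-2E_0$. For the other endpoint, note that the proof of statement 4 of Proposition \ref{p:emit} applies without change when $-\eta\le W\le0$. In Step 3 one then has $\Psi(Z)\le-2\eta$ in place of $\Psi(Z)\le-3\eta$, and $\psi\ge-\eta>-E_0/4$ on the walls in place of $\psi=0$. So $I<0$ in this whole range, which forces $W_n<-\eta$ and $W\le-\eta$. Hence $V<Bu<V+2E_0$, and the proof of Theorem \ref{main} is complete. \qed

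\section{Conclusion}

Hull's cutoff depends on invariance along the electrodes. When the solution has this invariance, time dependence alone cannot produce a permanent current. When it does not, the ideal collisionless diode has conducting states for all sufficiently strong magnetic fields, although its boundary data are uniform and steady. No ions, collisions, secondary emission or electrode corrugations are needed.

Several questions remain open. The first is whether such waves are stable, and whether the instability of the electron layer can create them. The second is whether a permanent current is possible with the period $L$ fixed as $B\to\infty$, as in a coaxial diode of given size. Our construction needs $L$ to grow logarithmically, so that the vortex and its periodic copies leave a passage between the electrodes. Lastly, compact support of $g$ keeps the emitted electrons out of the vortex. An untruncated Maxwellian cathode would require a version of Proposition \ref{p:core} with a less regular external field.

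\begin{thebibliography}{99}

\bibitem{AFT} A.~V. Agafonov, V.~M. Fedorov and V.~P. Tarakanov, \emph{Dynamics of magnetic insulation violation in smooth-bore magnetrons}, Proceedings of the 1997 Particle Accelerator Conference.

\bibitem{Bar} C. Bardos, \emph{Probl\`emes aux limites pour les \'equations aux d\'eriv\'ees partielles du premier ordre \`a coefficients r\'eels; th\'eor\`emes d'approximation; application \`a l'\'equation de transport}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{3} (1970), 185--233.

\bibitem{BDM} N. Ben Abdallah, P. Degond and F. M\'ehats, \emph{Mathematical models of magnetic insulation}, Phys. Plasmas \textbf{5} (1998), 1522.

\bibitem{Bri} L. Brillouin, \emph{A theorem of Larmor and its importance for electrons in magnetic fields}, Phys. Rev. \textbf{67} (1945), 260.

\bibitem{BLL} O. Buneman, R.~H. Levy and L.~M. Linson, \emph{Stability of crossed-field electron beams}, J. Appl. Phys. \textbf{37} (1966), 3203.

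\bibitem{Col} G.~B. Collins (ed.), \emph{Microwave Magnetrons}, McGraw-Hill, 1948.

\bibitem{Gar} C.~S. Gardner, \emph{Bound on the energy available from a plasma}, Phys. Fluids \textbf{6} (1963), 839.

\bibitem{Gli} I.~L. Glicksberg, \emph{A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points}, Proc. Amer. Math. Soc. \textbf{3} (1952), 170--174.

\bibitem{HK} D. Han-Kwan, \emph{On the confinement of a tokamak plasma}, arXiv:0910.4226.

\bibitem{Hull} A.~W. Hull, \emph{The effect of a uniform magnetic field on the motion of electrons between coaxial cylinders}, Phys. Rev. \textbf{18} (1921), 31.

\bibitem{JM} R.~L. Jepsen and M.~W. Muller, \emph{Enhanced emission from magnetron cathodes}, J. Appl. Phys. \textbf{22} (1951), 1196.

\bibitem{Ker} N.~A. Kervalishvili, \emph{Long-lived vortex structures in collisional pure and gas-discharge nonneutral electron plasmas}, arXiv:1310.7475.

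\bibitem{LLCH} Y.~Y. Lau, J.~W. Luginsland, K.~L. Cartwright and M.~D. Haworth, \emph{Role of ions in a crossed-field diode}, Phys. Rev. Lett. \textbf{98} (2007), 015002.

\bibitem{Nor} T.~G. Northrop, \emph{The Adiabatic Motion of Charged Particles}, Interscience, 1963.

\bibitem{OB} T.~J. Orzechowski and G. Bekefi, \emph{Current flow in a high-voltage diode subjected to a crossed magnetic field}, Phys. Fluids \textbf{19} (1976), 43.

\bibitem{Pou} F. Poupaud, \emph{Boundary value problems for the stationary Vlasov--Maxwell system}, Forum Math. \textbf{4} (1992), 499--527.

\bibitem{SSTW} D.~N. Sidorov, A.~V. Sinitsyn, O.~D. Toledo Leguizam\'on and L. Wang, \emph{Boundary value problem of magnetically insulated diode: existence of solutions and complex bifurcation}, Bull. Irkutsk State Univ. Ser. Math. \textbf{53} (2025), 118--130.

\end{thebibliography}
\end{document}
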